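\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Practical numbers among the shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each odd $h$, we show that the number of primes $p\le x$ with $p-h$
practical has order $x/\log^2x$. A version uniform in $h$ gives the order of
the number of ways to write any large odd integer as a prime plus a practical
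number. We prove the same for integers with dense divisors.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer $n$ is \emph{practical} if every positive integer up to $n$
is a sum of distinct divisors of $n$. It is \emph{$t$-dense} if the ratio of any
two consecutive divisors of $n$ is at most $t$. Let $\theta$ be one of the
functions
\[
\theta(n)=\sigma(n)+1,\qquad\qquad \theta(n)=tn\quad(t\ge2),
\]
where $\sigma$ is the sum of divisors. In the first case put $t=2$, so that
always $t=\theta(1)$. Let $\cB$ consist of $1$ and the integers
$p_1^{k_1}\cdots p_r^{k_r}$, with primes $p_1<\cdots<p_r$ and all $k_j\ge1$, for
which
\begin{equation}\label{Bdef}
p_j\le\theta\big(p_1^{k_1}\cdots p_{j-1}^{k_{j-1}}\big)\qquad(1\le j\le r).
\end{equation}
The first choice of $\theta$ gives the practical numbers \cite{Si,St}, and the
second gives the $t$-dense numbers \cite{Te}. For odd $h$ we study
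\[
B(x;h)=\#\big\{n\le x:\ n\in\cB,\ |n+h|\text{ is prime}\big\}.
\]
Up to an error $O_h(1)$, this is the number of primes $p\le x$ with
$p-h\in\cB$. Also, $B(N;-N)$ counts the representations $N=p+n$ with $n\in\cB$.

Saias \cite{Sa}, sharpening work of Tenenbaum \cite{Te}, showed that $\cB$ has
$\asymp x\log t/\log x$ elements up to $x$ when $t\le x$, and Weingartner
\cite{We} found an asymptotic formula. For fixed $h$ and $t$ one therefore
expects $B(x;h)$ to have order $x/\log^2x$. The problem was taken up by Guo and
Weingartner \cite{GW}. Their bounds were improved by Pomerance and Weingartner
\cite{PW} to
\begin{equation}\label{PWbounds}
\frac{x}{(\log x)^{3.165}}\ll_{h,t}B(x;h)\ll_{h,t,\eps}\frac{x}{(\log x)^{2-\eps}}.
\end{equation}
It is also shown in \cite{PW} that every large odd integer is the sum of a prime
and a practical number, as Margenstern \cite{Ma} had conjectured. The
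Poisson--Dirichlet law for the prime factors of $p-1$, announced in \cite{OA},
describes sets of primes of positive relative density, and so does not give the
order of $B(x;h)$.

We close the gap in \eqref{PWbounds}, uniformly in $h$ and $t$. The answer
depends on the small prime factors of $h$. Let $w=w(h)$ be the least integer
$w\ge2$ with
\begin{equation}\label{wdef}
\sum_{p\mid h,\ p>w}\frac{\log p}{p}\le1 .
\end{equation}
The sum is at most $(\log|h|)/w$, so $w\le2+\log|h|$. Write $P^+(a)$ for the
largest prime factor of $a$. For $y\ge2$ and $P^+(a)\le y$, put
\[
\delta_y(a)=\frac1a\prod_{p\le y,\ p\nmid ah}\frac{p-2}{p-1}
\quad\text{if }(a,h)=1,\qquad \delta_y(a)=0\quad\text{otherwise}.
\]
Finally, define
\begin{gather*}
\cG(y)=\{a\in\cB:\ P^+(a)\le y<\theta(a)\},\\
V(y)=\sum_{a\in\cG(y)}\delta_y(a)\log\frac{e\,\theta(a)}{y},
\qquad\qquad \fS(h)=V(w).
\end{gather*}

\begin{theorem}\label{main}
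Let $x$ be sufficiently large, let $2\le t\le x$, and let $h$ be odd with
$|h|\le x$. Then
\[
B(x;h)\asymp\fS(h)\,\frac{x}{\log^2x},\qquad\text{and}\qquad
\frac{\log t}{w}\le\fS(h)\ll\log t .
\]
The implied constants are absolute.
\end{theorem}

In particular, if $h$ is a fixed odd integer and $x$ is large in terms of $h$,
then
\begin{align*}
\#\{p\le x:\ p-h\text{ is practical}\}&\asymp_h\frac{x}{\log^2x},\\
\#\{p\le x:\ p-h\text{ is $t$-dense}\}&\asymp_h\frac{x\log t}{\log^2x}
\qquad(2\le t\le x).
\end{align*}
Next, let $R(N)$ be the number of ways to write a large odd $N$ as a prime plus
a practical number. Taking $x=N$ and $h=-N$, we get
$R(N)\asymp\fS(N)N/\log^2N$, and hence
\[
\frac{N}{\log^3N}\ll R(N)\ll\frac{N}{\log^2N}.
\]
Both bounds are best possible. If $N$ is prime, then $w=2$ and $\fS(N)\asymp1$.
If $N$ is the product of the odd primes up to a large integer $v$, then $w\le v$,
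and $w\asymp v\asymp\log N$ by the estimates of Mertens and Chebyshev. Only powers
of $2$ then contribute to $V(w)$, so that
\[
\fS(N)=\sum_{2^{k+1}>w}2^{-k}\log\frac{e\,2^{k+1}}{w}\ll\frac1{\log N}.
\]
We do not obtain an asymptotic formula for $B(x;h)$.

\subsection{Heuristic argument}
Take $\theta(n)=tn$ and $h=1$. Choose a prime $p\le x$ at random, and let $a(y)$
be the part of $p-1$ composed of primes $\le y$. Then $p-1\in\cB$ exactly when
the quantity
\[
\log t+\log a(y)-\log y
\]
stays positive as $y$ increases to $p-1$. A prime $q$ divides $p-1$ with
probability about $1/q$, and it then adds $\log q$ to this quantity. On average,
these gains cancel the decrease of $-\log y$. We thus have a fair game with
initial capital $\log t$. A player who is not yet ruined at time $y\ge t$
typically holds capital of order $\log y$. Since the expected capital does not
change, the chance of lasting so long should have order $\log t/\log y$. With
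$y=x$, this predicts Theorem \ref{main}. For general $h$, the primes dividing $h$
are missing from the game. By \eqref{wdef}, the bias that they cause is bounded
after time $w$, and $\fS(h)$ measures the expected capital at that time.

Sieve methods justify this model only when $y$ is at most a small power of $x$.
To get a lower bound we must also deal with the larger prime factors. We do so
by requiring a further divisor of size nearly $\sqrt x$, made of primes slightly
larger than $y$. A shifted prime has only boundedly many such divisors, so no
power of $\log x$ is lost through overcounting.

\subsection{Notation}
The letters $p,q$ are reserved for primes. We write $P^-(n)$ for the least prime
factor of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$, and $n_y$ for the largest
divisor of $n$ that has no prime factor above $y$. As usual, $\tau$ is the divisor
function, $\phi$ is Euler's function, and $v_p(n)$ is the exponent of $p$ in $n$.
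If $n=q_1\cdots q_r$ with $q_1\le\cdots\le q_r$, the numbers $q_1\cdots q_i$ with
$0\le i\le r$ are the \emph{initial segments} of $n$. The indicator of an event
$G$ is $\one_G$. Implied constants are absolute, except where a subscript says
otherwise.

\subsection{Reduction to a local problem}
As in the work of Ford \cite{Fo} and Koukoulopoulos \cite{Ko} on divisors in a
single interval, the count is governed by sums over the possible values of $n_y$.
The estimates that we need are the following.

\begin{prop}\label{local}
Let $h$ be odd and $t\ge2$.
\begin{enumerate}
\item[(a)] We have $\fS(h)\ll\log t$, and for $y\ge w^2$,
\[
\sum_{a\in\cG(y)}\delta_y(a)\log^2(ay)\ll\fS(h)\log y .
\]
\item[(b)] There are absolute constants $\gamma>0$ and $y_0$ such that, for
$y\ge\max(w^2,t,y_0)$,
\[
\sum_{\substack{a\in\cG(y)\\ \theta(a)>y^{1+\gamma},\ a\le y^{1/\gamma}}}
\delta_y(a)\gg\frac{\fS(h)}{\log y}.
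\]
\end{enumerate}
\end{prop}

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:deduce} derives
Theorem \ref{main} from Proposition \ref{local}. The two parts of the proposition
are proved in Sections \ref{sec:upper} and \ref{sec:lower}, by stopping a
martingale.

\section{Preliminaries}\label{sec:prelim}

Since $n\le\sigma(n)\le n^2$ and $\sigma(mn)\ge m\sigma(n)$, both choices of
$\theta$ satisfy
\begin{equation}\label{theta}
n<\theta(n)\le tn^2,\qquad \theta(n)\le\theta(mn),\qquad
m\,\theta(n)\le2\theta(mn).
\end{equation}
It follows from \eqref{Bdef} and \eqref{theta} that any initial segment $d>1$ of
an element of $\cB$ lies in $\cB$ and satisfies $P^+(d)\le\theta(d/P^+(d))$.

\begin{lem}\label{structure}
\begin{enumerate}
\item[(a)] If $n\in\cB$ and $P^+(m)\le\theta(n)$, then $mn\in\cB$.
\item[(b)] If $n\in\cB$ and $1\le y<P^+(n)$, then $n_y\in\cB$ and
$\theta(n_y)>y$.
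\item[(c)] Let $y\ge2$ and $P^+(a)\le y$. Then $a\in\cG(y)$ if and only if
$\theta(a_u)>u$ for all $1\le u\le y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (b), note that $n_y$ is an initial segment of $n$, and that the least prime
$p>y$ dividing $n$ satisfies $p\le\theta(n_y)$.

In (a) we may assume, by induction and \eqref{theta}, that $m=q$ is prime. The
condition \eqref{Bdef} at a prime dividing $n$ remains true for $qn$. If
$q\nmid n$, we must also check that $q\le\theta(n_q)$. This is (b) when
$q<P^+(n)$, and it is our hypothesis when $q>P^+(n)$.

For (c), suppose that $a\in\cG(y)$. Then $\theta(a_u)>u$ holds for $u<P^+(a)$ by
(b), and for $P^+(a)\le u\le y$ because $a_u=a$. Conversely, letting $u$ increase
to each prime factor of $a$ gives \eqref{Bdef}, and taking $u=y$ gives
$\theta(a)>y$.
\end{proof}

The weights $\delta_y(a)$ come from the usual Kubilius model for shifted primes.
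Put $g(d)=1/\phi(d)$ if $(d,h)=1$, and $g(d)=0$ otherwise. Let $\xi_p$ be
independent random variables with values in $\{0,1,2,\dots\}$ and with
$\PP(\xi_p\ge k)=g(p^k)$. Define
\[
A_y=\prod_{p\le y}p^{\xi_p},\qquad\qquad G_y=\{A_y\in\cG(y)\}.
\]
If $p\nmid h$, then $\PP(\xi_p=0)=\frac{p-2}{p-1}$ and $\PP(\xi_p=k)=p^{-k}$ for
$k\ge1$. Hence $\PP(A_y=a)=\delta_y(a)$, and this vanishes unless $a$ is even and
coprime to $h$. By Lemma \ref{structure}(c), $G_y$ is the event that
$\theta(A_u)>u$ for all $1\le u\le y$. In particular $G_y\subseteq G_u$ for
$2\le u\le y$.

Choose $k$ with $w<2^k\le2w$. With probability $2^{1-k}\ge1/w$, we have
$2^k\mid A_w$. In this case $G_w$ occurs by Lemma \ref{structure}(a), and
$\theta(A_w)\ge tw/2$ by \eqref{theta}. Therefore
\begin{equation}\label{Slower}
\fS(h)\ge\frac{\log t}{w}.
\end{equation}

Now let $x$ be large and $|h|\le x$, and put
\[
\cA=\{1\le n\le x:\ |n+h|\text{ is prime}\},\qquad X=|\cA|,
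\]
\[
r(d)=\#\{n\in\cA:\ d\mid n\}-g(d)X .
\]
The Prime Number Theorem gives $X\asymp x/\log x$. We use three standard results.

The first is the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}: for any
$\eps,C>0$,
\[
\sum_{d\le x^{1/2-\eps}}\ \max_{u\le2x}\ \max_{(b,d)=1}
\Big|\pi(u;d,b)-\frac{\pi(u)}{\phi(d)}\Big|\ll_{\eps,C}\frac{x}{\log^Cx}.
\]
If $(d,h)=1$, the multiples of $d$ in $\cA$ correspond to the primes congruent to
$h$ modulo $d$ in one subinterval of $[0,2x]$, together with those congruent to
$-h$ in another. If $(d,h)>1$, then $|r(d)|\le2$. Also $r(d)\ll x/\phi(d)$ for
every $d$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{BV}
\sum_{d\le x^{1/2-\eps}}\tau(d)|r(d)|\ll_\eps\frac{x}{\log^{10}x}.
\end{equation}

The second is the sieve bound \cite[Theorem 3.12]{HR}: for even $d\ge2$ and
$Q\ge2$,
\begin{equation}\label{twin}
\#\{q\le Q:\ |dq+h|\text{ is prime}\}\ll
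\frac{d}{\phi(d)}\,\frac{|h|}{\phi(|h|)}\,\frac{Q}{\log^2Q}.
\end{equation}
(When $(d,h)>1$, the left side is at most $2$.)

The third is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, which
provides an absolute constant $s\ge1$ with the following property. Let $\cC$ be a
finite set of positive integers, and let $y\ge2$ and $Y\ge0$. Let $\nu$ be
multiplicative with $0\le\nu(p)\le\min(1/2,2/p)$. For squarefree $\ell$ with
$P^+(\ell)\le y$, write $\#\{b\in\cC:\ell\mid b\}=\nu(\ell)Y+\rho(\ell)$. Then,
with $W=\prod_{p\le y}(1-\nu(p))$,
\begin{equation}\label{FL}
\Big|\#\{b\in\cC:\ P^-(b)>y\}-YW\Big|\le\frac{YW}{2}+\sum_{\ell\le y^s}|\rho(\ell)|,
\end{equation}
where the sum is over such $\ell$.

\begin{lem}\label{sieve}
Let $y\ge2$ and $P^+(a)\le y<P^-(m)$, with $a$ even and $(am,h)=1$. Let
$N(a,m,y)$ be the number of $n\in\cA$ with $n_y=a$ and $m\mid n$. Then
\[
\Big|N(a,m,y)-\frac{X\delta_y(a)}{\phi(m)}\Big|\le
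\frac{X\delta_y(a)}{2\phi(m)}+
\sum_{\substack{\ell\le y^s\\ P^+(\ell)\le y}}|r(am\ell)| .
\]
\end{lem}

\begin{proof}
Apply \eqref{FL} to $\cC=\{b:amb\in\cA\}$ and $Y=g(am)X$, with $\nu(p)=1/p$ for
$p\mid a$ and $\nu(p)=g(p)$ for $p\nmid a$. The condition on $\nu$ holds because
$a$ is even. We have $\rho(\ell)=r(am\ell)$ and $YW=X\delta_y(a)/\phi(m)$.
\end{proof}

When $y$ is fixed and we sum over $a$ and $m$, an integer $d$ occurs as $am\ell$
at most $\tau(d)$ times, since $a\ell=d_y$. The remainders can thus be estimated
by \eqref{BV}.

\section{Deducing Theorem \ref{main} from Proposition \ref{local}}\label{sec:deduce}

The bounds for $\fS(h)$ are \eqref{Slower} and the first claim of Proposition
\ref{local}(a). By \eqref{Slower} we have $\fS(h)\gg1/\log x$, so errors of size
$O(x/\log^4x)$ may be ignored. We first treat $t$ up to a small power of $x$.

\subsection{The lower bound}
We impose a divisor close to $\sqrt x$ and then use an upper bound sieve to
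discard the shifted primes that have a very large prime factor. This device comes
from work of Erd\H{o}s \cite{E35} and Pomerance \cite{Po} on smooth shifted
primes; compare also \cite{PW}.

Let $0<\eps<\min(\gamma,1/100)$ be a constant, to be chosen below. Put
\[
J=\Big\lceil\frac{s+1/\gamma}{\eps}\Big\rceil,\qquad z=x^{(1/2-2\eps)/J},
\]
so that $z^{s+1/\gamma}\le x^{\eps/2}$. Assume that $t\le z$ and that $x$ is large
in terms of $\eps$.

Let $\cG^*$ be the set of even $a\in\cG(z)$ with $(a,h)=1$,
$\theta(a)>z^{1+\gamma}$ and $a\le z^{1/\gamma}$. Let $\cM$ be the set of products
of $J$ primes, not necessarily distinct, which lie in $(z,z^{1+\eps}]$ and do not
divide $h$. Then
\begin{equation}\label{msize}
x^{1/2-2\eps}<m\le x^{1/2-3\eps/2}\qquad(m\in\cM).
\end{equation}
Only $O_\eps(1)$ primes above $z$ divide $h$. So Proposition \ref{local}(b) and
Mertens' theorem give
\begin{equation}\label{DL}
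D:=\sum_{a\in\cG^*}\delta_z(a)\gg\frac{\fS(h)}{\log x},\qquad
L:=\sum_{m\in\cM}\frac1{\phi(m)}\ge\frac{(\eps/2)^J}{J!}.
\end{equation}

Let $T_1$ be the number of triples $(a,m,n)\in\cG^*\times\cM\times\cA$ with
$n_z=a$ and $m\mid n$. Let $T_2$ be the number of these with $n\notin\cB$. Since
$amz^s\le x^{1/2-\eps}$, Lemma \ref{sieve} and \eqref{BV} give
\begin{equation}\label{T1}
T_1\ge\tfrac12XDL-O_\eps\big(x/\log^{10}x\big).
\end{equation}

Consider a triple counted by $T_2$, and write $n=amb$. As $P^+(m)<\theta(a)$,
Lemma \ref{structure}(a) shows that $am\in\cB$. Since $n\notin\cB$, the same lemma
shows that $b$ has a prime factor $q>\theta(am)>m$. By \eqref{msize},
\[
n=amkq,\qquad k\le x^{4\eps},\qquad P^-(k)>z,\qquad amk\le x^{2/3}.
\]
We count the primes $q$ by \eqref{twin}, with $d=amk$ and $Q=x/d\ge x^{1/3}$.
Using $\phi(d)\ge\phi(a)\phi(m)\phi(k)$, we obtain
\begin{equation}\label{T2}
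T_2\ll\frac{xL}{\log^2x}\,\frac{|h|}{\phi(|h|)}\sum_{a\in\cG^*}\frac1{\phi(a)}
\sum_{\substack{k\le x^{4\eps}\\ P^-(k)>z}}\frac1{\phi(k)} .
\end{equation}
The sum over $k$ is at most
\[
\prod_{z<p\le x^{4\eps}}\Big(1+\frac{p}{(p-1)^2}\Big)\ll\frac{\eps\log x}{\log z}.
\]
Moreover, each $a\in\cG^*$ is even and coprime to $h$, so
\[
\delta_z(a)\gg\frac1a\prod_{p\le z,\ p\nmid ah}\Big(1-\frac1p\Big)
\gg\frac{|h|}{\phi(|h|)}\cdot\frac{1}{\phi(a)\log z}.
\]
Here we used that $\prod_{p\mid h,\,p>z}(1-1/p)\ge1/2$ for large $x$. Putting
these two bounds into \eqref{T2} gives $T_2\ll\eps XDL$, with an implied constant
that does not depend on $\eps$. We now fix $\eps$ so small that
$T_2\le\frac14XDL$. By \eqref{DL} and \eqref{T1},
\[
T_1-T_2\gg\fS(h)\frac{x}{\log^2x}.
\]
A given $n$ determines $a=n_z$. It has at most $\log x/\log z\ll1$ prime factors
above $z$, counted with multiplicity, so there are $O(1)$ choices for $m$. Hence
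$B(x;h)\gg T_1-T_2$, which proves the lower bound for $t\le z$.

\subsection{The upper bound}
Put $\kappa=1/(20s)$ and assume that $t\le x^\kappa$. If $n\in\cA$ is odd or has a
factor in common with $h$, then the prime $|n+h|$ divides $2h$. There are
$O(\log x)$ such $n$. It is therefore enough to count the even $n\in\cA\cap\cB$
with $(n,h)=1$ and $n>x^\kappa$.

We split $n$ in the manner of Erd\H{o}s \cite{E52}. Let $d$ be the least initial
segment of $n$ exceeding $x^\kappa$, and let $q=P^+(d)$. By \eqref{theta},
\[
q\le\theta(d/q)\le x^{3\kappa},\qquad\qquad x^\kappa<d\le x^{4\kappa}.
\]
Since $w\le2+\log x$, the number of $n$ with $q\le w^2$ is at most
\[
\sum_{\substack{d>x^\kappa\\ P^+(d)\le w^2}}\frac xd
\le x^{1-\kappa/4}\prod_{p\le w^2}\big(1-p^{-3/4}\big)^{-1}
\le x^{1-\kappa/4}e^{O(\sqrt{\log x})},
\]
which is negligible.

For the other $n$, we have $y<q\le y^2$ for some $y$ in the set
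\[
\mathcal Y=\{w^{2^j}:\ j\ge1\}\cap[1,x^{3\kappa}].
\]
Write $d=am$ with $a=d_y$. As $q>y$, we have $a=n_y$, and so $a\in\cG(y)$ by Lemma
\ref{structure}(b). All prime factors of $m$ lie in $(y,y^2]$. Thus $n$ is counted
by $N(a,m,y)$, and we apply Lemma \ref{sieve}. The moduli $am\ell$ are at most
$x^{4\kappa+3\kappa s}\le x^{7/20}$, and $|\mathcal Y|\ll\log\log x$. By
\eqref{BV}, the remainders contribute $O(x/\log^9x)$.

Since $am>x^\kappa$, the main terms contribute
\begin{equation}\label{uppermain}
\ll\frac{X}{\log^2x}\sum_{y\in\mathcal Y}\ \sum_{a\in\cG(y)}\delta_y(a)
\sum_{m}\frac{\log^2(am)}{\phi(m)},
\end{equation}
where $m$ now runs over all integers composed of primes in $(y,y^2]$. For such a
prime we have $p>4$ and $p^{1/(4\log y)}<2$. Hence
\[
\sum_m\frac{m^{1/(4\log y)}}{\phi(m)}=\prod_{y<p\le y^2}\big(1+O(1/p)\big)\ll1,
\]
and the inner sum in \eqref{uppermain} is $\ll\log^2(ay)$. By Proposition
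\ref{local}(a), the expression \eqref{uppermain} is
\[
\ll\frac{X\,\fS(h)}{\log^2x}\sum_{y\in\mathcal Y}\log y
\ll\fS(h)\frac{x}{\log^2x}.
\]

\subsection{Large values of $t$}
We have proved the theorem for $t\le x^{c}$, where $c>0$ is an absolute constant.
Suppose that $x^c\le t\le x$, so that $\theta(n)=tn$. Since $t>w$, the set
$\cG(w)$ contains every $a$ with $P^+(a)\le w$. Hence $\fS(h)\ge\log(et/w)$, and so
$\fS(h)\asymp\log x$. As $B(x;h)$ is nondecreasing in $t$, the case $t=x^c$ gives
$B(x;h)\gg x/\log x$. Trivially $B(x;h)\le X\ll x/\log x$. This completes the
deduction of Theorem \ref{main}.

\section{Proof of Proposition \ref{local}: upper bound}\label{sec:upper}

Let $f=\sigma$ if $\theta(n)=\sigma(n)+1$, and let $f(n)=n$ otherwise. Then $f$ is
multiplicative, and
\[
\tfrac12tf(n)\le\theta(n)\le tf(n),\qquad \log f(p^k)=k\log p+O(1/p).
\]
Put $\mu_p=\EE\log f(p^{\xi_p})$. This is $0$ if $p\mid h$, and otherwise
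\[
\mu_p=\sum_{k\ge1}\frac{\log f(p^k)}{p^k}
=\frac{\log p}{p}+O\Big(\frac{\log p}{p^2}\Big).
\]
By Mertens' theorem and \eqref{wdef}, we have
$\sum_{w<p\le u}\mu_p=\log(u/w)+O(1)$ for $u\ge w$. Define
\[
M_u=\log\frac{tf(A_u)}{w}-\sum_{w<p\le u}\mu_p\qquad(u\ge w).
\]
There is then an absolute constant $K\ge1$ such that $\mu_p\le K$ for all $p$, and
\begin{equation}\label{approx}
\Big|M_u-\log\frac{\theta(A_u)}{u}\Big|\le K\qquad(u\ge w).
\end{equation}

The step function $M_u$ changes only at primes $p>w$, and its jump at $p$ is
$\log f(p^{\xi_p})-\mu_p\ge-K$. These jumps have mean zero, and they are
independent of each other and of $A_w$. So on any interval $[w,y]$, the process
$M_u$ is a martingale with finitely many steps. By the optional stopping theorem,
\begin{equation}\label{stop}
\EE(M_T\one_G)=\EE(M_w\one_G)
\end{equation}
whenever $T$ is a stopping time with values in $[w,y]$ and the event $G$ is
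determined by $A_w$.

\begin{lem}\label{Vupper}
For $y\ge w$ we have $V(y)\le3K\fS(h)$.
\end{lem}

\begin{proof}
Let $T$ be the least $u\in[w,y]$ with $M_u<-K$, and let $T=y$ if there is none. On
$G_w$ we have $M_w>-K$ by \eqref{approx}. Since every jump is at least $-K$, it
follows that $M_T+2K\ge0$ on $G_w$. On the smaller event $G_y$ we have $M_u>-K$
throughout $[w,y]$, so $T=y$. By \eqref{approx} and \eqref{stop},
\begin{align*}
V(y)\le\EE\big((M_y+2K)\one_{G_y}\big)
&\le\EE\big((M_T+2K)\one_{G_w}\big)\\
&=\EE\big((M_w+2K)\one_{G_w}\big)\le3KV(w).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{survival}
For $y\ge w^2$ we have $\PP(G_y)\ll\fS(h)/\log y$.
\end{lem}

\begin{proof}
Put $u=\sqrt y$, and recall that $G_y\subseteq G_u$. We claim that
\begin{equation}\label{cond}
\PP(G_y\mid A_u=a)\ll\frac{\log(e\,\theta(a)/u)}{\log y}
\end{equation}
for each $a\in\cG(u)$ with $\delta_u(a)>0$. If $\theta(a)>y$, the right side
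exceeds $1/2$. If $\theta(a)\le y$, then $G_y$ forces $A_y\ne a$, and the least
prime factor of $A_y/a$ must be at most $\theta(a)$. By Mertens' theorem, this has
probability at most
\[
\sum_{u<p\le\theta(a)}\frac1{p-1}
\ll\log\frac{\log\theta(a)}{\log u}+\frac1{\log u}
\le\frac{\log(e\,\theta(a)/u)}{\log u}.
\]
This proves \eqref{cond}. Summing over $a$ gives $\PP(G_y)\ll V(u)/\log y$, and
Lemma \ref{Vupper} applies since $u\ge w$.
\end{proof}

We next show that conditioning on $G_y$ does not make $A_y$ unusually large.

\begin{lem}\label{moment}
For $y\ge2$ we have $\EE(\one_{G_y}\log^2A_y)\ll\PP(G_y)\log^2y$.
\end{lem}

\begin{proof}
Suppose that $\zeta_p$ are independent nonnegative integer variables with
$\PP(\zeta_p\ge k)\le2p^{-k}$ for $k\ge1$. Then $\EE\zeta_p$ and $\EE\zeta_p^2$
are $O(1/p)$, and so
\begin{equation}\label{zeta}
\EE\Big(\sum_{p\le y}\zeta_p\log p\Big)^2
\ll\Big(\sum_{p\le y}\frac{\log p}{p}\Big)^2+\sum_{p\le y}\frac{\log^2p}{p}
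\ll\log^2y .
\end{equation}
If $t>y$, then $G_y$ always occurs, and we take $\zeta_p=\xi_p$.

Now let $t\le y$. Given $a\in\cG(y)$, let $b$ be its least initial segment with
$\theta(b)>y$. Then $b>1$, and we put $q=P^+(b)$. Since $b/q<\theta(b/q)\le y$, we
have $b\le y^2$. By Lemma \ref{structure}(a), every $a'$ with $P^+(a')\le y$ which
has $b$ as an initial segment lies in $\cG(y)$, and it gives rise to the same $b$.
Hence $G_y$ is the disjoint union, over the integers $b$ that arise, of the events
\[
\xi_p=v_p(b)\quad(p<q),\qquad \xi_q\ge v_q(b).
\]
Condition on one of these events which has positive probability. The exponents
$\zeta_p=v_p(A_y/b)$ are still independent. We have $\zeta_p=0$ for $p<q$ and
$\zeta_p=\xi_p$ for $p>q$. As $v_q(b)\ge1$, we also have
$\PP(\zeta_q\ge k)=q^{-k}$. By \eqref{zeta} and the bound $b\le y^2$, the
conditional mean of $\log^2A_y$ is $O(\log^2y)$. It remains to sum over $b$.
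\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(a)]
The bound for the sum follows from Lemmas \ref{survival} and \ref{moment}.

To bound $\fS(h)$, let $A'_y$ and $V'(y)$ denote $A_y$ and $V(y)$ for the shift
$1$ in place of $h$. We may construct $A_w$ by deleting from $A'_w$ the primes that
divide $h$. Then $\theta(A'_w)\ge\theta(A_w)$, and by Lemma \ref{structure}(a),
$A_w\in\cG(w)$ implies $A'_w\in\cG(w)$. Thus $\fS(h)\le V'(w)$. Since $w(1)=2$,
Lemma \ref{Vupper} gives
\[
V'(w)\le3KV'(2)=3K\sum_{k\ge1}2^{-k}\log\frac{e\,\theta(2^k)}{2}\ll\log t.
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{local}: lower bound}\label{sec:lower}

We stop the same martingale at a higher level. The extra room that this requires
is supplied by a bounded power of $2$.

\begin{lem}\label{Vlower}
For $y\ge w$ we have $V(y)\gg\fS(h)$.
\end{lem}

\begin{proof}
Let $G=G_w\cap\{M_w>K\}$. Let $T$ be the least $u\in[w,y]$ with $M_u\le K$, and
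let $T=y$ if there is none. Suppose that $G$ occurs and $M_T>K$. Then $T=y$ and
$M_u>K$ throughout $[w,y]$. By \eqref{approx}, $G_y$ occurs and
$M_T-K\le\log(\theta(A_y)/y)$. In all cases, therefore,
\[
(M_T-K)\one_G\le\one_{G_y}\log\frac{e\,\theta(A_y)}{y}.
\]
Taking expectations and using \eqref{stop} and \eqref{approx}, we get
\begin{equation}\label{Vlow}
V(y)\ge\EE\big((M_w-K)\one_G\big)
\ge\sum_{a\in\cG(w)}\delta_w(a)\max\Big(0,\ \log\frac{\theta(a)}{w}-2K\Big).
\end{equation}
Let $k$ be the least integer with $2^{k-1}\ge e^{2K+1}$. If $b\in\cG(w)$, then
$2^kb\in\cG(w)$ by Lemma \ref{structure}(a). Also
$\delta_w(2^kb)\ge2^{-k}\delta_w(b)$, and \eqref{theta} gives
\[
\log\frac{\theta(2^kb)}{w}-2K\ge\log\frac{e\,\theta(b)}{w}.
\]
Keeping only the terms $a=2^kb$ in \eqref{Vlow}, we find that
$V(y)\ge2^{-k}V(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(b)]
Let $0<\gamma<1$ and $y\ge\max(w^2,t)$. By \eqref{theta}, the weights in $V(y)$
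satisfy
\begin{equation}\label{weight}
\log\frac{e\,\theta(a)}{y}\le1+2\log a .
\end{equation}
By Lemma \ref{survival}, the terms of $V(y)$ with $\theta(a)\le y^{1+\gamma}$
contribute at most
\[
(1+\gamma\log y)\,\PP(G_y)\ll\Big(\gamma+\frac1{\log y}\Big)\fS(h).
\]
If $a>y^{1/\gamma}$, the right side of \eqref{weight} is
$\ll\gamma\log^2a/\log y$. By part (a), such terms contribute $O(\gamma\fS(h))$.
None of these implied constants depends on $\gamma$.

Now fix $\gamma$ small enough and $y_0$ large enough. For $y\ge y_0$, Lemma
\ref{Vlower} shows that the terms with $\theta(a)>y^{1+\gamma}$ and
$a\le y^{1/\gamma}$ contribute $\gg\fS(h)$ to $V(y)$. By \eqref{weight}, each of
them has weight $O(\log y)$, and the result follows.
\end{proof}

\end{document}
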